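\documentclass{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[ntn]{Remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ideal}[1]{{\langle#1\rangle}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakx}{\mathfrak{x}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\begin{document}

\title{Non-smoothable Gorenstein monomial curves}
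\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a symmetric numerical semigroup, so that the monomial curve
$\KK[[S]]$ is Gorenstein. We show that such a curve need not be smoothable.
An explicit example has genus $60$ and embedding dimension $20$, and there are
examples of all large genera in each embedding dimension greater than $20$.
Moreover, a positive proportion of the symmetric numerical semigroups, ordered
by genus, define non-smoothable curves. The results hold over every field. They
come from a combinatorial criterion under which the tangent cone has no
infinitesimal deformations of negative degree.
\end{abstract}

\subjclass{14B07, 14H20, 14H55, 20M14}
\keywords{monomial curve, symmetric semigroup, smoothing, tangent cone}

\maketitle
\tableofcontents

\section{Introduction}

Hurwitz asked which numerical semigroups $S$ occur as Weierstrass semigroups of
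points on smooth projective curves. Pinkham \cite{Pin74} translated this into
deformation theory: $S$ is a Weierstrass semigroup exactly when the monomial
curve $\KK[[S]]$ has a smoothing of negative weight. Shortly after Mumford
\cite{Mum75} had found curve singularities with no smoothing at all, Buchweitz
\cite{Buc80} found monomial ones. He showed that a smoothable monomial curve of
genus $g\ge2$ has at most $(2n-1)(g-1)$ distinct sums of $n$ gaps for each
$n\ge2$, and he exhibited a semigroup violating this bound.

By Kunz \cite{Kun70}, the ring $\KK[[S]]$ is Gorenstein if and only if $S$ is
symmetric. In this case the invariant behind Buchweitz's test vanishes, so the
test gives no information. This leaves two questions.
\begin{enumerate}
\item[(Q1)] Is every Gorenstein monomial curve smoothable?
\item[(Q2)] If not, are the exceptions rare among symmetric semigroups?
\end{enumerate}

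St\"ohr and Torres \cite{Tor94} used double coverings to construct symmetric
semigroups that are not Weierstrass semigroups. This excludes smoothings of
negative weight, but it does not exclude other smoothings, as Stevens
\cite[\S2]{Ste25} points out. The same paper contains the closest result that
we know: the cone over a general self-associated set of $2g-2$ points in
$\mathbb{P}^{g-2}$ is a non-smoothable Gorenstein curve for $g\ge11$. These
curves are unions of lines in general position, and they do not decide (Q1).
To our knowledge no non-smoothable Gorenstein monomial curve was known. We
answer both questions in the negative.

\begin{thm}\label{main}
Let $\KK$ be any field.
\begin{enumerate}
\item\label{main1} The semigroup
\[
\ideal{40,41,\dots,47,\ 49,50,51,\ 53,54,\dots,59,\ 67,\ 71}
\]
is symmetric of genus $60$, and its monomial curve is not smoothable.
\item\label{main2} For every $e\ge21$ and every sufficiently large $g$
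(depending on $e$), there is a non-smoothable Gorenstein monomial curve of
embedding dimension $e$ and genus $g$.
\item\label{main3} There is $\gamma>0$ such that, for all large $g$ divisible
by $3$, at least $\gamma\,2^{g/3}$ symmetric numerical semigroups of genus $g$
have a non-smoothable monomial curve.
\end{enumerate}
\end{thm}

By a result of Backelin \cite{Bac90}, there are $O(2^{g/3})$ symmetric
numerical semigroups of genus $g$. So \eqref{main3} gives a positive proportion
of those of genus at most $g$, for all large $g$. Backelin's bound is used for
this reformulation only.

Our semigroups have multiplicity $m$ and Frobenius number $3m-1$. Their tangent
cones are cones over the fat point $\KK[\tau]/\ideal{\tau^m}$, with the same
Hilbert function as the cones of Stevens. The principle that missing
deformations of negative degree obstruct smoothings is due to Pinkham
\cite{Pin74} and Iarrobino--Emsalem \cite{IE78}, and it was developed further by
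Jelisiejew \cite{Jel19}. We prove the version that we need in
Section~\ref{crit}. In Section~\ref{cones} we reduce its hypothesis to an
additive problem on a set of integers. We solve this problem for one explicit
set in Section~\ref{explicit} and for random sets in Section~\ref{random}.

\begin{ntn}
A \emph{numerical semigroup} is a cofinite submonoid $S\subseteq\NN$. Its
\emph{genus} is the number of its gaps and its \emph{Frobenius number} $F$ is
the largest gap. It is \emph{symmetric} if exactly one of $n$ and $F-n$ lies in
$S$ for each $n\in\ZZ$. Its \emph{monomial curve} is
$\KK[[S]]=\KK[[t^n\mid n\in S]]$.

A \emph{deformation} of a complete local $\KK$-algebra $R$ is a complete
Noetherian local ring $\calR$, flat over $\KK[[\eps]]$, with
$\calR/\eps\calR\cong R$. We call $R$ \emph{smoothable} if $\calR[1/\eps]$ is
regular for some deformation $\calR$. No condition on weights is imposed.

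For sets of integers, $A+B$ is the sumset. Intervals consist of integers unless
they are called real. A function on a set of integers is \emph{affine} if it
has the form $j\mapsto\alpha+\beta j$ with $\alpha,\beta\in\KK$.
\end{ntn}

\section{A criterion for non-smoothability}\label{crit}

Here we pass from infinitesimal deformations of the tangent cone to arbitrary
deformations of the curve. We include finite extensions of the curve because
they are needed for Theorem~\ref{main}.\eqref{main2}.

Let $(R,\frakm)$ be a one-dimensional ring $\KK[[x_1,\dots,x_e]]/I$ with
$I\subseteq\ideal{x}^2$ and $e\ge2$. Write $G=\gr_\frakm(R)=P/I^*$, where
$P=\KK[x_1,\dots,x_e]$. Each partial derivative $\del_j=\del/\del x_j$ induces
an element of degree $-1$ in $\Hom_P(I^*,G)$.

\begin{dfn}
Following \cite{Jel19}, we say that $G$ has \emph{trivial negative tangents} if
the part of negative degree of $\Hom_P(I^*,G)$ is spanned over $\KK$ by
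$\del_1,\dots,\del_e$.
\end{dfn}

\begin{prp}\label{tnt}
Assume that $G$ has trivial negative tangents. Let $c\ge0$ and let
$R'=R[[y_1,\dots,y_c]]/\ideal{h_1,\dots,h_c}$ be nonzero, finite and free over
$R$. Then every deformation $\calR$ of $R'$ has a prime $\frakp\not\ni\eps$
such that $\calR_\frakp$ has embedding dimension at least $e$. In particular,
$R'$ is not smoothable.
\end{prp}

\begin{proof}
Write $R'=Q/I'$ with $Q=\KK[[x,y]]$, and filter both rings by the powers of
$\frakx=\ideal{x}$, where $\frakx^n=Q$ for $n\le0$. By freeness,
\[
G':=\gr_\frakx(R')=G\otimes_\KK B,\qquad
B=\KK[[y]]/\ideal{h_1(0,y),\dots,h_c(0,y)},
\]
and $B$ has finite length. Choose $f_1,\dots,f_r\in I'$ as follows. The first
$r-c$ lie in $I$, and their initial forms generate $I^*$. The last $c$ are lifts
of the $h_i$. The initial forms $f_i^*$ then generate the initial ideal $I'^*$
of $I'$. Their degrees $d_i$ are at least $2$ for $i\le r-c$ and are zero
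otherwise. By completeness,
\begin{equation}\label{std}
I'\cap\frakx^n=\sum_i\frakx^{n-d_i}f_i\quad\text{for all }n.
\end{equation}
A homomorphism $I'^*\to G'$ of negative degree kills the generators of degree
zero, and its restriction to $I^*$ lies in $\Hom_P(I^*,G)\otimes_\KK B$. It
therefore has the form $\sum_jv_j\del_j$ with $v_j\in\KK[[y]]$.

Now write $\calR=Q[[\eps]]/\calI$. We show by induction on $N\ge1$ that, after a
change of coordinates, $\calI$ contains elements
\begin{equation}\label{normal}
F_i\equiv F'_i+\eps^Ng_i\pmod{\eps^{N+1}},\qquad
F'_i\in\frakx^{d_i}[\eps],\quad F'_i\equiv f_i\pmod\eps,\quad g_i\in Q.
\end{equation}
This is clear for $N=1$. Assume it for $N$. We first observe that
\begin{equation}\label{division}
(\calI+\ideal{\eps^k})\cap\frakx^n[[\eps]]\subseteq
\sum_i\frakx^{n-d_i}[[\eps]]F'_i+\ideal{\eps^k}
\quad\text{for }0\le k\le N.
\end{equation}
Indeed, let $k\ge1$. By \eqref{std}, an element of the left side differs from a
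combination of the required form by $\eps g$ with $g\in\frakx^n[[\eps]]$.
Flatness gives $g\in\calI+\ideal{\eps^{k-1}}$, and induction on $k$ applies.

Let $\sum\rho_if_i^*=0$ be a homogeneous syzygy of degree $n$. By \eqref{std}
it lifts to a syzygy $\sum r_if_i=0$ with
$r_i\equiv\rho_i\pmod{\frakx^{n-d_i+1}}$. Then $\sum r_iF'_i=\eps g$, where
$g\in(\calI+\ideal{\eps^{N-1}})\cap\frakx^n[[\eps]]$. By \eqref{division} there
are $\tilde r_i\in\frakx^{n-d_i}[[\eps]]$ with $\tilde r_i\equiv r_i\pmod\eps$
and
\[
\sum\tilde r_iF'_i=\eps^Nh,\qquad h\in\frakx^n[[\eps]].
\]
Dividing $\sum\tilde r_iF_i\in\calI$ by $\eps^N$ and putting $\eps=0$, we get
\begin{equation}\label{order}
\sum r_ig_i\in I'+\frakx^n.
\end{equation}

Let $\nu\le0$ be maximal such that $g_i\in I'+\frakx^{d_i+\nu}$ for all $i$.
Suppose that $\nu<0$. By \eqref{order}, sending $f_i^*$ to the class of $g_i$ in
$G'_{d_i+\nu}$ respects all syzygies. This defines a nonzero homomorphism
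$I'^*\to G'$ of degree $\nu$. Hence $\nu=-1$, and the homomorphism is
$\sum v_j\del_j$. The substitution $x_j\mapsto x_j-\eps^Nv_j$ replaces $g_i$ by
$g_i-\sum v_j\del_jf_i$, and so achieves $\nu=0$. Subtracting an element of
$\eps^N\calI$ from each $F_i$, we then arrange that $g_i\in\frakx^{d_i}$. This
proves \eqref{normal} for $N+1$.

The changes made in step $N$ are trivial modulo $\eps^N$, so the process
converges. In the limit $F_i\in\frakx^{d_i}[[\eps]]$, and the $F_i$ generate
$\calI$ by flatness and Nakayama's lemma. The ring $\calR/\frakx\calR$ is the
quotient of $\KK[[y,\eps]]$ by $c$ elements, and it reduces to $B$ modulo
$\eps$. Thus it is one-dimensional, and there is a prime
$\frakp\supseteq\frakx\calR$ with $\eps\notin\frakp$ and $\dim\calR/\frakp=1$.
The preimage of $\frakp$ in $Q[[\eps]]$ has height $e+c$, and its square
contains all but $c$ of the $F_i$. So $\calR_\frakp$ has embedding dimension at
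least $e\ge2$, whereas $\dim\calR_\frakp\le1$.
\end{proof}

\section{Negative tangents of cones over a fat point}\label{cones}

We now introduce our semigroups and express the hypothesis of
Proposition~\ref{tnt} in terms of their generators. Let $m\ge4$ be even.

\begin{dfn}
A set $A\subseteq[0,m-1]$ is \emph{admissible} if $A+A\supseteq[0,m-2]$ and
\begin{equation}\label{anti}
j\in A\iff m-1-j\notin A\qquad\text{for }0\le j\le m-1.
\end{equation}
In this case $0,1\in A$, and we put
\[
S_A=\{0\}\cup(m+A)\cup[2m,3m-2]\cup[3m,\infty).
\]
\end{dfn}

\begin{lem}\label{SA}
If $A$ is admissible then $S_A$ is a symmetric numerical semigroup of genus
$3m/2$, minimally generated by $m+A$. The tangent cone of $\KK[[S_A]]$ is
\[
G=\KK[u\tau^j\mid j\in A]\subseteq\KK[u,\tau]/\ideal{\tau^m},
\]
graded by the exponent of $u$.
\end{lem}

\begin{proof}
By \eqref{anti} we have $m-1\notin A+A$, so $S_A$ is closed under addition. It
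also follows from \eqref{anti} that $S_A$ is symmetric with Frobenius number
$3m-1$. We have $A+A\supseteq[0,m-2]$ and $A+A+A\supseteq[0,m-1]$. So every
element $km+j\in S_A$ with $0\le j<m$ is a sum of $k$ elements of $m+A$, and it
is not a sum of more. Identify the initial form of $t^{km+j}$ with $u^k\tau^j$.
The product of two such forms vanishes exactly when the exponents of $\tau$ add
up to at least $m$.
\end{proof}

\begin{dfn}\label{rigid}
Let $A$ be admissible. For $w\in[0,2m-1]$ put
\[
s=w-m+1,\qquad\Omega_w=(A\cap[0,w])\smallsetminus\{s\}.
\]
An integer $J$ is \emph{$w$-allowed} if $w-J\in A$. A function
$c\colon A\to\KK$ is \emph{$w$-additive} if $c_j=0$ for $j<s$ and
\[
c_i+c_j=c_{i'}+c_{j'}\quad\text{whenever $i+j=i'+j'$ is $w$-allowed.}
\]
We call $A$ \emph{rigid} if the following conditions hold.
\begin{enumerate}
\item[(R1)] For each $w\in[0,2m-1]$, every $w$-additive function is affine on
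$\Omega_w$.
\item[(R2)] For each $w\in[m,2m-1]$, some $w$-allowed $J\ge m$ lies in $A+A$.
\item[(R3)] For each $a\in A$ there is $i\in A\smallsetminus\{0,a\}$ such that
$a+i\ge m$ or $a+i$ is a sum of two elements of $A\smallsetminus\{a\}$.
\end{enumerate}
\end{dfn}

If $j\in A$ then $w-s-j=m-1-j\notin A$. Consequently,
\begin{equation}\label{avoid}
\text{if $i,j\in A$ and $i+j$ is $w$-allowed, then $i,j\in\Omega_w$.}
\end{equation}

\begin{prp}\label{key}
If $A$ is rigid then $G$ has trivial negative tangents. In particular,
$\KK[[S_A]]$ is not smoothable.
\end{prp}

\begin{proof}
Present $G=P/I^*$ with $P=\KK[x_j\mid j\in A]$ and $x_j\mapsto u\tau^j$. Besides
the degree, $P$ and $G$ carry a weight, which is $j$ for $x_j$ and $1$ for
$\tau$. It suffices to treat $\theta\in\Hom_P(I^*,G)$ that is homogeneous for
both gradings. Denote its weight by $-s$.

Suppose first that $\theta$ has degree $-1$. Setting $x_0=u=1$ turns $\theta$
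into a homomorphism
\[
\bar\theta\colon\ideal{x_1^m,\ x_j-x_1^j\mid j\in A,\ j\ge2}\longrightarrow
\KK[\tau]/\ideal{\tau^m}.
\]
This map determines $\theta$, since $x_0$ is a non-zerodivisor on $G$. Write
\[
\bar\theta(x_j-x_1^j)=c_j\tau^{j-s},\qquad\bar\theta(x_1^m)=\kappa\tau^{m-s},
\]
with $c_0=c_1=0$. A coefficient is taken to be zero if the exponent of $\tau$
next to it is not in $[0,m-1]$. If $\theta\ne0$ then $w=s+m-1$ lies in
$[0,2m-1]$. We have $c_j=0$ for $j<s$ and for $j>w$, and $\kappa=0$ for
$s\le0$.

The identity $x_ix_j-x_1^{i+j}=x_i(x_j-x_1^j)+x_1^j(x_i-x_1^i)$ gives the values
of $\bar\theta$ on the quadrics of $I^*$:
\begin{align*}
\bar\theta(x_ix_j-x_{i'}x_{j'})&=(c_i+c_j-c_{i'}-c_{j'})\tau^{J-s}
&&\text{if }J=i+j=i'+j',\\
\bar\theta(x_ix_j)&=(c_i+c_j+\kappa)\tau^{J-s}
&&\text{if }J=i+j\ge m.
\end{align*}
But $\theta$ maps quadrics into $G_1$, which is spanned by the $u\tau^j$ with
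$j\in A$. If $J$ is $w$-allowed then $J-s=m-1-(w-J)$ lies in
$[0,m-1]\smallsetminus A$, so the displayed coefficients vanish. Thus $c$ is
$w$-additive, and
\begin{equation}\label{kappa}
c_i+c_j+\kappa=0\quad\text{if $i+j\ge m$ is $w$-allowed.}
\end{equation}

By (R1), $c$ is affine on $\Omega_w$. We compare $\theta$ with the partial
derivatives, using $c_0=c_1=0$.
\begin{itemize}
\item If $s<0$ then $c=0$.
\item If $s=0$ then $c_j=\lambda(j-1)$ for $j\ge1$ and some $\lambda\in\KK$.
These are the coefficients of $\lambda\del_0$, as one sees by differentiating
$x_0^{j-1}x_j-x_1^j$.
\item If $s=1$ then $c_j=-\lambda j$ for $j\ge2$ and some $\lambda\in\KK$. These
are the coefficients of $\lambda\del_1$.
\item If $s\ge2$ then $c$ vanishes away from $s$. So either $c=0$, or $s\in A$
and $c$ consists of the coefficients of $c_s\del_s$.
\end{itemize}
After subtracting a multiple of $\del_s$ when $s\in A$, we may therefore assume
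that $c=0$. For $s\ge1$, condition (R2) and \eqref{kappa} now give $\kappa=0$.
So $\theta=0$.

Finally, let $\theta$ have degree $\nu\le-2$. By the above, $x_0^{-\nu-1}\theta$
is zero or equals $\lambda\del_a$ with $a\in A$ and $\lambda\ne0$. It maps each
quadric into $\KK x_0$. By (R3), however, $I^*$ contains a quadric $f$ with
$\del_af=x_i$ and $i\ne0$. Hence $x_0^{-\nu-1}\theta=0$, and so $\theta=0$. The
last assertion is Proposition~\ref{tnt} with $c=0$.
\end{proof}

\begin{exa}\label{interval}
The interval $A=[0,m/2-1]$ is admissible, and $S_A$ is generated by consecutive
integers. Condition (R2) fails because $A+A=[0,m-2]$. Accordingly, $\kappa$ is
not constrained by any quadric. Geometrically, the fat point lies on a rational
normal curve and can spread out along it.
\end{exa}

\section{Non-smoothable curves of given embedding dimension}\label{explicit}

The set in Example~\ref{interval} can be made rigid by exchanging two of its
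elements for their mirror images. We check this for $m=40$, and then enlarge
the resulting curve.

\begin{prp}\label{forty}
Let $m=40$ and $L=[0,19]\smallsetminus\{8,12\}$. Then $A=L\cup\{27,31\}$ is
rigid over every field.
\end{prp}

\begin{proof}
Condition \eqref{anti} is clear, and $A+[0,7]=[0,38]$, so $A$ is admissible. We
have $[40,50]\subseteq A+A$ and $A+[40,50]\supseteq[40,79]$, which gives (R2).
For (R3) take $i=31$ if $a\ne31$, and $i=9$ if $a=31$. Here one uses that
$a+31\in[13,19]+[13,19]$ when $a\le7$.

For (R1), let $c$ be $w$-additive, with $s=w-39$. We proceed in three steps.

\emph{Step 1: $c$ is affine on $L\cap[s+1,w]$.} The sets
$E_d=\{i\mid i,i+d\in L\}$ for $d=1,2,3$ are
\begin{align*}
E_1&=[0,6]\cup\{9,10\}\cup[13,18],\\
E_2&=[0,5]\cup\{7,9,11\}\cup[13,17],\\
E_3&=[0,4]\cup\{6,7,10,11\}\cup[13,16].
\end{align*}
Let $(d,d')$ be one of $(1,1)$, $(2,2)$ and $(1,3)$. In each case
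$E_d+E_{d'}=[0,38-d-d']$. Suppose that $i$, $i+d$, $i+d'$ and $i+d+d'$ lie in
$L\cap[s+1,w]$. Then $w-i-d-d'=x+k$ for some $x\in E_d$ and $k\in E_{d'}$. Both
$i+d+x$ and $i+d+d'+x$ are $w$-allowed, so
\begin{equation}\label{para}
c_{i+d}-c_i=c_{x+d}-c_x=c_{i+d+d'}-c_{i+d'}.
\end{equation}
The case $(1,1)$ shows that $c$ is affine on the part of each of the runs
$[0,7]$, $[9,11]$ and $[13,19]$ that lies in $[s+1,w]$.

Let $p\in\{8,12\}$ with $p\pm1\in[s+1,w]$. If also $p\pm2\in[s+1,w]$, the case
$(1,3)$ with $i=p-2$ shows that the slopes on the two sides of $p$ agree. At
least one of $p-3$ and $p+3$ lies in $[s+1,w]$. The case $(2,2)$ with $i=p-3$
or $i=p-1$ then shows that $c_{p+1}-c_{p-1}$ is twice the slope. This completes
the step.

\emph{Step 2: $c$ is affine on $L\cap\Omega_w$.} For $s\le0$ this is Step~1.
For $s\ge19$ we have $c=0$ on $L\cap\Omega_w$. So let $1\le s\le18$, and write
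$c_j=\alpha+\beta j$ for $j\in L$ with $j>s$. Recall that $c_j=0$ for $j<s$.
The integers $s+8=w-31$ and $s+12=w-27$ are $w$-allowed.

If $s=1$ then $c_0+c_9=c_2+c_7$ gives $\alpha=0$, as required.

If $2\le s\le10$, take $J=s+12$. It has two representations with one term below
$s$ and one above, in which the larger terms are consecutive. These are $0+J$
and $1+(J-1)$ for $s\le7$, and $(J-19)+19$ and $(J-18)+18$ for $s\ge8$. Hence
$\beta=0$. It also has a representation with both terms above $s$. This is
$(s+1)+11$ for $s\le6$, and it is $9+10$, $10+10$, $10+11$, $11+11$ for
$s=7,8,9,10$. Hence $2\alpha=\alpha$, so $\alpha=0$.

If $11\le s\le18$, take $J=s+8$. It has a representation with both terms below
$s$, namely
\[
9+10,\quad10+10,\quad10+11,\quad11+11,\quad10+13,\quad11+13,\quad11+14,
\quad13+13,
\]
respectively. Comparison with $(J-19)+19$ gives $c_{19}=0$. For $s\le17$,
comparison with $(J-18)+18$ gives $c_{18}=0$. Thus $c=0$ on $L\cap\Omega_w$.

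\emph{Step 3: the elements $27$ and $31$.} Subtract from $c$ the affine
function found in Step~2, which we take to be zero if $s\ge2$. Let
$z\in\{27,31\}\cap\Omega_w$. If $z<s$ then $c_z=0$. Otherwise $w-z$ lies in
$[0,38]=A+[0,7]$, so $z+i$ is $w$-allowed for some $i\in[0,7]$. Now
$z+i\in[27,38]$ is a sum of two elements of $[13,19]$. By \eqref{avoid} these
two elements and $i$ lie in $L\cap\Omega_w$. Hence $c_z=0$.
\end{proof}

Together with Lemma~\ref{SA} and Proposition~\ref{key}, this proves
Theorem~\ref{main}.\eqref{main1}. Part \eqref{main2} is the next statement.

\begin{cor}
For each $e\ge21$ there are non-smoothable Gorenstein monomial curves of
embedding dimension $e$ and of every sufficiently large genus.
\end{cor}

\begin{proof}
Let $S$ be symmetric of genus $g$, and let $a\in S$ be odd and not a minimal
generator. The semigroup
\[
S'=\{2n\mid n\in S\}\cup\{2n+a\mid n\in S\}
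\]
has genus $2g+(a-1)/2$, and $\KK[[S']]\cong\KK[[S]][[y]]/\ideal{y^2-t^a}$. This
ring is Gorenstein and free of rank $2$ over $\KK[[S]]$, and its embedding
dimension is larger by one.

Start from the semigroup in Theorem~\ref{main}.\eqref{main1} and apply this
construction $e-20$ times. The result is a ring $R'$ as in
Proposition~\ref{tnt}, so it is not smoothable. In the last step $a$ may be any
large odd number, and so all large genera occur.
\end{proof}

\section{Non-smoothable curves in positive proportion}\label{random}

To prove Theorem~\ref{main}.\eqref{main3} we show that a random set satisfying
\eqref{anti} is rigid with probability bounded away from zero. We first isolate
the property of random sets that we use.

\begin{dfn}\label{rich}
A set $A\subseteq[0,m-1]$ satisfying \eqref{anti} is \emph{rich} if it contains
$[0,1000]$ and has the following property. Let $100\le N\le m-1$ be real, and
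let $U$ be a real interval of length at least $N/20$. Let $\ell_1,\dots,\ell_4$
be maps of the form $x\mapsto\pm x+b$, with $b\in\ZZ$, that send $U$ into the
real interval $[0,N]$. Suppose that no two of them have constant sum $m-1$.
Then there are at least five integers $x\in U$ with
$\ell_1(x),\dots,\ell_4(x)\in A$.
\end{dfn}

Since repetitions are permitted, the property also applies to fewer than four
maps.

\begin{prp}\label{richrigid}
A rich set is rigid over every field.
\end{prp}

\begin{proof}
Each $r\in[0,1000]$ lies in $A+A$. So does each $r\in[1001,m-2]$, by richness
for $x$ and $r-x$ with $N=r$. Thus $A$ is admissible. We will also use the
following instance of richness, with $N=j-1$.
\begin{itemize}
\item[($*$)] Let $101\le j\le m$ and $j\le J\le3j/2$ be integers with
$J\ne m-1$. Then there are at least five integers $x$ with $3j/4\le x<j$ and
$x,J-x\in A$. For these, $J-x<j$ as well.
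\end{itemize}

For (R2), choose $k\in A$ with $m\le w-k\le3m/2$. One can take $k=0$ if
$w\le3m/2$, and otherwise $k$ exists by richness. Then apply ($*$) with $j=m$
and $J=w-k$.

For (R3), choose $i\in A\smallsetminus\{a\}$ with $m/4\le i\le m/2$. If $a+i<m$
then $a+i\le m-2$. In that case apply ($*$) with $j=J=a+i$ and choose
$x\notin\{a,i\}$.

For (R1), let $c$ be $w$-additive. If $w\le1000$ then every $J\in[0,w]$ is
$w$-allowed, and the equations $c_0+c_j=c_1+c_{j-1}$ show that $c$ is affine on
$\Omega_w$. So let $w>1000$.

\emph{Step 1: $c$ is affine on the set of $j\in\Omega_w$ with
$j\le\max(w/8,s)$.} If $s>w/8$ then $c$ vanishes on this set. Otherwise
$w<8m/7$. Put $C=\{j\in\Omega_w\mid j\le w/4\}$. Let $d\ge1$, and let $i$,
$i+d$, $i'$ and $i'+d$ lie in $C$. Consider the four maps
\[
x,\qquad x+d,\qquad w-i-d-x,\qquad w-i'-d-x
\]
for $w/5\le x\le w/4$. Their values lie between $0$ and $N=4w/5\le m-1$. No two
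of them have constant sum $m-1$, because $s\notin C$. For an integer $x$
provided by richness, both $i+d+x$ and $i'+d+x$ are $w$-allowed. Hence
\[
c_{i+d}-c_i=c_{x+d}-c_x=c_{i'+d}-c_{i'}.
\]
So on $C$ the difference $D(d)=c_{i+d}-c_i$ depends only on $d$.

For $1\le d\le w/8$, apply richness to $x$, $x+1$ and $x+d+1$, with
$0\le x\le w/8-1$ and $N=w/4$. There are at least five solutions, so we can
choose one for which none of the three values is $s$. All three then lie in
$C$, and we get $D(d+1)=D(d)+D(1)$. Thus $D(d)=dD(1)$ for $d\le w/8$, which
completes the step.

\emph{Step 2: the remaining elements.} Let $j\in\Omega_w$ with $j>\max(w/8,s)$.
Assume by induction that $c$ agrees with the affine function of Step~1 on all
smaller elements of $\Omega_w$. Put $r=w-j$, so that $0\le r\le m-2$ and
$r<8j$.

There is $i\in A$ with $i\le j/2$ and $r-i\in A$. Indeed, take $i=0$ if
$r\le1000$. Otherwise use richness for $x$ and $r-x$, with
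$0\le x\le\min(r,j)/2$ and $N=r$.

Now $J=i+j$ is $w$-allowed, and $J\ne m-1$ by \eqref{anti}. By ($*$) we can
write $J=i'+j'$ with $i',j'\in A$ both smaller than $j$. By \eqref{avoid} the
induction hypothesis applies to $i$, $i'$ and $j'$. So $c_j=c_{i'}+c_{j'}-c_i$
agrees with the affine function.
\end{proof}

\begin{lem}\label{count}
There is $k\ge1000$ such that, for every even $m\ge1000k$, at least half of the
sets $A\supseteq[0,k]$ satisfying \eqref{anti} are rich.
\end{lem}

\begin{proof}
Choose $A$ by selecting one element from each pair $\{j,m-1-j\}$ with
$k<j<m/2$, uniformly and independently. In Definition~\ref{rich} we may assume
that $N$ is an integer. After a translation we may also restrict $x$ to
$0\le x<\lfloor N/20\rfloor$. This leaves at most $(2N+2)^4$ choices of maps for
each $N$. For $N\le k$ the condition holds because $[0,k]\subseteq A$.

Let $N>k$ and fix the maps. There are at least $N/25$ values of $x$. Discard
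those for which two of the $\ell_a(x)$ add up to $m-1$; there are at most six.
Discard also those with $\ell_a(x)\ge m-1-k$ for some $a$. There are at most
$4(k+1)$ of these, and none unless $N\ge m-1-k$. At least $N/40$ values remain.
For each of them, all $\ell_a(x)$ lie in $A$ with probability at least $1/16$.

Each $x$ involves at most four of the pairs $\{j,m-1-j\}$, and each pair is
involved for at most eight $x$. So we can select $N/1280$ or more of the
remaining values that involve disjoint sets of pairs. The corresponding events
are independent. Dividing them into five groups, we see that the probability of
fewer than five successes is at most $5\,(15/16)^{N/6400-1}$. Hence $A$ fails to
be rich with probability at most
\[
\sum_{N>k}5\,(2N+2)^4\,(15/16)^{N/6400-1}.
\]
This bound does not depend on $m$, and it is less than $1/2$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.\eqref{main3}]
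Let $m=2g/3$, which is even, and take $k$ from Lemma~\ref{count}. For large $g$
there are at least $2^{m/2-k-2}=2^{-k-2}\,2^{g/3}$ rich sets $A$. They give
distinct symmetric semigroups $S_A$ of genus $g$. By
Propositions~\ref{richrigid} and~\ref{key}, none of the curves $\KK[[S_A]]$ is
smoothable.
\end{proof}

\begin{rmk}
By Pinkham's theorem, none of the semigroups in Theorem~\ref{main} is a
Weierstrass semigroup. We do not claim that the embedding dimension $20$ or the
genus $60$ is minimal, and the constant $\gamma$ given by our proof is very
small. We do not know whether the proportion of smoothable curves among
Gorenstein monomial curves of genus $g$ tends to zero.
\end{rmk}

\begin{thebibliography}{Mum75}

\bibitem[Bac90]{Bac90}
J.~Backelin, \emph{On the number of semigroups of natural numbers},
Math. Scand. \textbf{66} (1990), 197--215.

\bibitem[Buc80]{Buc80}
R.-O. Buchweitz, \emph{On Zariski's criterion for equisingularity and
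non-smoothable monomial curves}, preprint, \'Ecole Polytechnique, 1980.

\bibitem[IE78]{IE78}
A.~Iarrobino and J.~Emsalem, \emph{Some zero-dimensional generic singularities;
finite algebras having small tangent space}, Compositio Math. \textbf{36}
(1978), 145--188.

\bibitem[Jel19]{Jel19}
J.~Jelisiejew, \emph{Elementary components of Hilbert schemes of points},
J. London Math. Soc. (2) \textbf{100} (2019), 249--272.

\bibitem[Kun70]{Kun70}
E.~Kunz, \emph{The value-semigroup of a one-dimensional Gorenstein ring},
Proc. Amer. Math. Soc. \textbf{25} (1970), 748--751.

\bibitem[Mum75]{Mum75}
D.~Mumford, \emph{Pathologies IV}, Amer. J. Math. \textbf{97} (1975), 847--849.

\bibitem[Pin74]{Pin74}
H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action},
Ast\'erisque \textbf{20}, Soc. Math. France, 1974.

\bibitem[Ste25]{Ste25}
J.~Stevens, \emph{Non-smoothable curve singularities}, arXiv:2504.00854, 2025.

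\bibitem[Tor94]{Tor94}
F.~Torres, \emph{Weierstrass points and double coverings of curves. With
application: symmetric numerical semigroups which cannot be realized as
Weierstrass semigroups}, Manuscripta Math. \textbf{83} (1994), 39--58.

\end{thebibliography}

\end{document}
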